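\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\fc}{\mathfrak c}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}

\begin{document}
\title{Trace form and cycle map for families of nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ran's theorem that the relative Hilbert scheme
of points of a generically smooth family of nodal curves is the blow-up
of the relative symmetric product along the discriminant locus. The base
may be any complex variety. We show that the trace form of the universal
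subscheme degenerates along a reduced Cartier divisor, and deduce the
theorem from this by Cramer's rule.
\end{abstract}
\maketitle

\section*{Introduction}

Let
$$\pi:X\to B$$
be a family of nodal curves whose general member is smooth. There are two
natural spaces of $m$-point configurations in its fibres, the Hilbert
scheme $X^{[m]}_B$ and the symmetric product $X^{(m)}_B$. They are related
by the \emph{cycle map} $\fc_m$, which loses information when points
collide at a node. Ran showed that this information is exactly what one
gains by blowing up the locus of cycles with a multiple point. The theorem
appears in \cite{R1}, where the argument is given for a smooth surface
over a smooth curve. A detailed treatment over a base of any dimension is
in \cite{R3}.

Both accounts start from the classification and deformation theory of
ideals at a node \cite{R2} and glue the deformations into a model of the
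Hilbert scheme. They then pass to ordered configurations, where the
equations of the model are matched with syzygies among mixed Vandermonde
determinants, whose vanishing orders along the special fibre must be
computed.

Our purpose is to prove the theorem, over an arbitrary base variety, from
one fact: \emph{the discriminant of the universal subscheme is a reduced
Cartier divisor on $X^{[m]}_B$}. By flatness, reducedness need only be
checked on the smooth fibres, where it is classical. We therefore need no
glued model, no ordered Hilbert scheme, no syzygies or vanishing orders,
and no reduction to a versal family. We never determine the equations of
the symmetric product or of the centre of the blow-up.

Several ingredients are due to others. The determinants used below, their
relation to the trace form, and their use as coordinates through Cramer's
rule come from Haiman \cite{H}, Ekedahl--Skjelnes \cite{ES} and
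Rydh--Skjelnes \cite{RS}. These authors realize the closure of the locus
of reduced subschemes as the blow-up of the ideal generated by the
determinants. Ran's theorem concerns the whole Hilbert scheme and the
radical of that ideal; we work with the radical directly and do not use
their theorems. Our Proposition \ref{charts} is an affine version of
\cite[Theorems 2 and 3]{R2}, and the comparison of coefficients in its
proof is Ran's. We prove it in full, with a shorter argument for
flatness. The flatness and density properties drawn from it are known
more generally for reduced planar curves \cite{AIK,BGS}; see also
\cite{Ra}. What we believe to be new is the reduction of the theorem to
the fact in italics, and the resulting proof.

The whole proof is in \S1. In \S2 we note some consequences and
illustrate the argument for $m=2$.

\section{The Hilbert scheme as blow-up}

We work over $\C$. Let $B$ be a variety (reduced and irreducible, possibly
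singular), and let $\pi:X\to B$ be a flat projective morphism whose fibres
are curves with at most nodes. Assume that the open set $B^0\subset B$
over which the fibres are smooth is nonempty. Fix $m\ge1$ and put
$$H=X^{[m]}_B=\Hilb_m(X/B),\qquad S=X^{(m)}_B=X^m_B/\mathfrak S_m.$$
The cycle map is the proper $B$-morphism
$$\fc=\fc_m:H\to S,\qquad Z\mapsto\sum_p\operatorname{length}_p(Z)\,p.$$
Let $D=D^m\subset S$ be the locus of cycles having a multiple point, with
its reduced structure, and let $I\subset\cO_S$ be its ideal.

\begin{mainthm}[Ran]
The cycle map $\fc:H\to S$ is the blow-up of $S$ along $D$.
\end{mainthm}

Let $\cE$ be the direct image on $H$ of the structure sheaf of the
universal subscheme. It is a locally free $\cO_H$-algebra of rank $m$.
Define the subscheme $\Delta\subset H$ by the local equations
$$d_e=\det\big(\tr(e_ke_l)\big),\qquad
e=(e_1,\dots,e_m)\ \text{ a local basis of }\cE.$$
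A change of basis multiplies $d_e$ by a unit. A finite $\C$-algebra has
nondegenerate trace form exactly when it is reduced, so
$\Delta=\fc^{-1}(D)$ \emph{as sets}.

\smallskip
The proof has three steps.

\noindent$\diamond$ Write down affine charts for the Hilbert scheme of
$xy=t$.

\noindent$\diamond$ Deduce that $\Delta$ is a reduced Cartier divisor.

\noindent$\diamond$ Lift $\fc$ to the blow-up, and recover each subscheme
from its image there.

\smallskip
Besides the basic properties of Hilbert schemes, blow-ups and completions,
we use three standard facts.
\begin{itemize}
\item[(a)] Analytically near a point of a fibre $X_b$, the family $X/B$
is isomorphic either to $B\times\A^1$ or, at a node, to
$\{xy=t\}\subset B\times\A^2$, where $t$ is a function on $B$ vanishing
at $b$ \cite[Ch.~X, \S2]{ACG}.
\item[(b)] Let $A\to A'$ be a flat local homomorphism of noetherian local
rings. If $d\in A'$ is a non-zero-divisor on $A'/\mathfrak m_AA'$, then
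$d$ is a non-zero-divisor on $A'$, and $A'/(d)$ is flat over $A$
\cite[Corollary to Theorem 22.5]{M}.
\item[(c)] A proper monomorphism of schemes is a closed immersion
\cite[18.12.6]{EGA}.
\end{itemize}

\subsection*{Charts at a node}
Let $A$ be a $\C$-algebra and $t\in A$. For $i,j\ge0$ put
$$N=A[x,y]/(xy-t),\qquad M_{ij}=(1,x,\dots,x^i,y,\dots,y^j).$$
In any quotient algebra of $N$,
\begin{equation}\label{span}
\text{if the $A$-span of $M_{ij}$ contains $x^{i+1}$ and $y^{j+1}$,
it is the whole algebra,}
\end{equation}
since it then contains $1$ and is stable under multiplication by $x$ and
$y$. In particular, for $A=\C$, every quotient of length $m$ has some
$M_{ij}$ with $i+j=m-1$ as a basis: take a maximal linearly independent
one.

\begin{prop}\label{charts}
The ideals $J\subset N$ such that $M_{ij}$ is an $A$-basis of $N/J$ are
exactly the ideals
\begin{equation}\label{ideal}
\big(xP(x)-uQ(y),\ yQ(y)-vP(x)\big),
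\end{equation}
where $P,Q$ are monic polynomials over $A$ of degrees $i,j$, and
$u,v\in A$ satisfy $uv=t$. The data $P,Q,u,v$ are determined by $J$.
\end{prop}

\begin{proof}
Suppose $M_{ij}$ is a basis of $N/J$. The expansions of $x^{i+1}$ and
$y^{j+1}$ in this basis can be written uniquely as
$$xP(x)=\alpha(y),\qquad yQ(y)=\beta(x),$$
with $P,Q$ monic of degrees $i,j$, and $\deg\alpha\le j$,
$\deg\beta\le i$. Let $u$ be the coefficient of $y^j$ in $\alpha$, and
$v$ that of $x^i$ in $\beta$. Multiplying the first relation by $y$ and
the second by $u$, we get
$$y\big(\alpha(y)-uQ(y)\big)=tP(x)-u\beta(x)\quad\text{in }N/J.$$
The left side is a combination of $y,\dots,y^j$ and the right side of
$1,\dots,x^i$, so all coefficients vanish. Hence $\alpha=uQ$ and $t=uv$,
and by symmetry $\beta=vP$. Thus $J$ contains the ideal \eqref{ideal}.
They are equal, because $M_{ij}$ spans modulo \eqref{ideal}, by
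\eqref{span}, and is independent modulo $J$. Uniqueness of the data
follows from uniqueness of the expansions.

Conversely, we must show that $M_{ij}$ is a basis modulo any ideal
\eqref{ideal}. This property is preserved by base change, so we may take
for $A$ the polynomial ring in $u,v$ and the coefficients of $P,Q$, with
$t=uv$. We know that $M_{ij}$ spans, and independence can be checked over
the fraction field $K$ of $A$. There $y=t/x$, and the second generator is
$-y/u$ times the first. So the quotient is
$$K[x,x^{-1}]\big/\big(xP(x)-uQ(t/x)\big).$$
The extreme terms of this Laurent polynomial are $x^{i+1}$ and
$-ut^jx^{-j}$. The quotient therefore has dimension $i+j+1$, as required.
\end{proof}

Thus the length-$m$ Hilbert scheme of the family $xy=t$ is covered by
$m$ charts
\begin{equation}\label{chart}
\{uv=t\}\times\A^{m-1}.
\end{equation}
Each is flat over the base, since $(u,v)\mapsto uv$ is a flat map
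$\A^2\to\A^1$. Its fibre at $t=0$ is the reduced union of the two affine
spaces $v=0$ and $u=0$.

\emph{Reduced subschemes are dense in this fibre.} Indeed, they form an
open set, so by symmetry it suffices to find one with $v=0$. Take $u=1$,
$P=x^i$, and $Q$ with $j$ distinct nonzero roots. Then \eqref{ideal}
vanishes at $m$ distinct points: the $j$ points $(0,\eta)$ with
$Q(\eta)=0$, and the $i+1$ points $(\xi,0)$ with $\xi^{i+1}=Q(0)$.

\subsection*{The discriminant divisor}
We return to the given family $X/B$.

\begin{prop}\label{reduced}
$\Delta$ is a reduced Cartier divisor on $H$, and $S$ is reduced.
\end{prop}

\begin{proof}
Let $Z\subset X_b$ be a closed point of $H$, and write
$Z=\coprod Z_\nu$, with $Z_\nu$ of length $m_\nu$ supported at one point
$p_\nu$. A deformation of $Z$ over an artinian local $\cO_{B,b}$-algebra
is the same as a deformation of each $Z_\nu$, and these can be computed in
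the local models (a). Hence $H$ has the same completed local ring at $Z$
as a fibre product over $B$ of spaces $H_\nu$, where
\begin{itemize}
\item[--] if $p_\nu$ is a node, $H_\nu$ is a chart \eqref{chart} for
length $m_\nu$;
\item[--] otherwise $H_\nu=B\times\A^{m_\nu}$ is the space of monic
polynomials $F_\nu(x)$ of degree $m_\nu$.
\end{itemize}
Under this identification $\cE$ is the product of the universal algebras
of the factors. Flatness, reducedness and the property of being a
non-zero-divisor can be tested on completions, so we may compute on the
fibre product.

Each $H_\nu$ is flat over $B$, its fibre over $b$ is reduced, and reduced
subschemes are dense in that fibre. These three properties pass to the
fibre product. By the last two, the equation of $\Delta$ is a
non-zero-divisor on the fibre. By (b), $\Delta$ is a Cartier divisor and
is flat over $B$.

If $b\in B^0$, only factors of the second kind occur, and the equation of
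$\Delta$ is $\prod_\nu\disc(F_\nu)$. The discriminant of the general monic
polynomial is squarefree, and these factors involve disjoint sets of
variables. So they define the product of $B$ with a reduced hypersurface,
and $\Delta$ is reduced over $B^0$.

Now a flat $B$-scheme $W$ which is reduced over $B^0$ is reduced. To see
this, take $B$ affine and a function $h\ne0$ vanishing on
$B\setminus B^0$. By flatness $\cO_W$ injects into $\cO_W[1/h]$, which
has no nilpotents. This applies to $\Delta$. It also applies to $X^m_B$,
which is flat over $B$ and smooth over $B^0$, so the quotient $S$ is
reduced as well.
\end{proof}

\subsection*{Proof of the Main Theorem}
The assertion is local on $S$. As $\pi$ is projective, any cycle is
supported in an affine open set $U=\Spec R$ of $X$ lying over an affine
open set $\Spec A$ of $B$. We may therefore replace $S$ by its affine open
subset $U^{(m)}_B$, and $H$ by the preimage $U^{[m]}_B$. The map $\fc$
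remains proper, and $\cE$ is now a quotient of $R\otimes_A\cO_H$.

For $r\in R$, let $\tau(r)$ be the function
$p_1+\dots+p_m\mapsto\sum r(p_\nu)$ on $S$. Then
$$\fc^*\tau(r)=\tr(r).$$
This comes from the definition of $\fc$ as a morphism: the pullback of a
symmetric tensor in $R^{\otimes_Am}$ is the scalar by which it acts on
$\bigwedge^m\cE$. For $m$-tuples $f,g$ of elements of $R$, define a
function on $S$ by
$$\langle f,g\rangle=\det\big(\tau(f_kg_l)\big)
=\det\big(f_k(p_\nu)\big)\cdot\det\big(g_l(p_\nu)\big).$$
It vanishes when two of the $p_\nu$ coincide, so
$\langle f,g\rangle\in I$.

For $e\in R^m$, let $H_e\subset H$ be the open set where $e$ is a basis of
$\cE$. These sets cover $H$. On $H_e$, any $f\in R^m$ has a matrix of
coordinates in the basis $e$; denote its determinant by $[f:e]$. By
bilinearity of the trace form,
\begin{equation}\label{key}
\fc^*\langle f,g\rangle=\det\big(\tr(f_kg_l)\big)=[f:e]\,[g:e]\,d_e
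\qquad\text{on }H_e.
\end{equation}

\smallskip\noindent\emph{The map $\fc$ lifts to the blow-up.}
Taking $f=g=e$ in \eqref{key} gives $\cO_H(-\Delta)\subset I\cO_H$.
Conversely, the pullback of any element of $I$ vanishes at every point of
$\Delta$, and $\Delta$ is reduced. Therefore
\begin{equation}\label{pullback}
I\cO_H=\cO_H(-\Delta).
\end{equation}
This ideal is invertible, so $\fc$ lifts to a proper morphism
$$\fc':H\to Y=\Bl_DS,$$
and the line bundle $I\cO_Y$ pulls back to $I\cO_H$.

\smallskip\noindent\emph{The lift is a monomorphism.}
Let $Y_f\subset Y$ be the open set where $\langle f,f\rangle$ generates
$I\cO_Y$. Its preimage is the set where $\fc^*\langle f,f\rangle$
generates $I\cO_H$. On $H_e$ we have
$\fc^*\langle f,f\rangle=[f:e]^2d_e$, which is a generator exactly where
$[f:e]$ is a unit, that is, where $f$ is a basis. Hence
$$\fc'^{-1}(Y_f)=H_f\qquad\text{for every }f\in R^m.$$
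It thus suffices to show that each map $H_e\to Y_e$ is a monomorphism.

Given $r\in R$, let $f$ be the tuple obtained from $e$ by replacing $e_k$
with $r$. The $k$th coordinate of $r$ in the basis $e$ is $[f:e]$, and by
\eqref{key}
\begin{equation}\label{cramer}
[f:e]=\fc'^*\left(\frac{\langle f,e\rangle}{\langle e,e\rangle}\right).
\end{equation}
The fraction is a regular function on $Y_e$, since its numerator lies in
$I$. Now let $z:T\to H_e$ be any morphism of schemes. The composite
$\fc'\circ z$ determines the map $T\to B$ and, by \eqref{cramer}, the
coordinates of every $r\in R$. So it determines the surjection
$$R\otimes_A\cO_T\longrightarrow z^*\cE=\bigoplus_k\cO_T\,e_k.$$
The kernel is the ideal of the subscheme classified by $z$. Hence
$\fc'\circ z$ determines $z$.

\smallskip\noindent\emph{The lift is an isomorphism.}
By (c), $\fc'$ is a closed immersion. Every cycle without multiple points
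comes from a subscheme, so the image contains the complement of the
exceptional divisor, which is dense in $Y$. Finally $Y$ is reduced,
because $S$ is. A closed immersion with dense image in a reduced scheme is
an isomorphism, and the theorem is proved.\qed

\section{Applications}

\subsection*{The exceptional divisor}
The proof identifies the polarization of the blow-up (compare
\cite{R1,R3}).

\begin{cor}
The scheme $\fc_m^{-1}(D^m)$ is the divisor $\Delta$. It is reduced and
flat over $B$, and its ideal is isomorphic to $(\det\cE)^{\otimes2}$.
\end{cor}

\begin{proof}
The first assertions are \eqref{pullback} and the proof of Proposition
\ref{reduced}. The determinant of the trace form is a surjection of line
bundles $(\det\cE)^{\otimes2}\to\cO_H(-\Delta)$, hence an isomorphism.
\end{proof}

For the family $xy=t$ and $e=M_{m-k,k-1}$, the function
$\langle e,e\rangle$ is the square of the mixed Vandermonde determinant
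$G_k$ of \cite{R1}. So $G_k^2$ is an equation for $\fc_m^{-1}(D^m)$ on the
chart $H_e$. This is the step for which \cite{R1} computes vanishing
orders.

\subsection*{Singularities}
Suppose $X$ is a smooth surface, $B$ is a smooth curve and $m\ge2$. At
each node the function $t$ of (a) is then a local coordinate on $B$. The
description in the proof of Proposition \ref{reduced} shows that $H$ is
smooth if every fibre has at most one node. At a subscheme meeting exactly
two nodes of a fibre, $H$ has local equation $u_1v_1=u_2v_2$ and is
singular. The proof in \S1 makes no use of smoothness and covers both
cases.

\subsection*{Example: $m=2$}
For the family $xy=t$, take $e=(1,x)$ and $f=(1,y)$. The chart $H_e$ is
$\A^3$, with coordinates $u,v,w$ and universal subscheme
$$x(x+w)=u,\qquad y=v(x+w).$$
Here $d_e=w^2+4u$, and the functions
$$\langle e,e\rangle=(x_1-x_2)^2,\qquad
\langle f,e\rangle=(x_1-x_2)(y_1-y_2)$$
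pull back to $d_e$ and $v\,d_e$. The cycle map contracts the line $u=w=0$,
which parametrizes the tangent directions $y=vx$ at the node. Formula
\eqref{cramer} recovers the slope $v$ on the blow-up as
$\langle f,e\rangle/\langle e,e\rangle$.

\end{document}
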